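\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb,fullpage,booktabs,algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[colorlinks=true]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{fact}[theorem]{Fact}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\eps}{\epsilon}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\Astr}{A^{\mathrm{str}}}
\newcommand{\Apsd}{A^{\mathrm{psd}}}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\sign}{sign}
\DeclareMathOperator{\sech}{sech}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\Lip}{Lip}

\title{Sublinear-Time Quadratic Minimization:\\ Optimal Sample Sizes and Adaptive Lower Bounds}
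\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine how many variables must be sampled to estimate the minimum of a dense quadratic function with bounded coefficients to accuracy $\eps$. The answer is $\Theta(1/\eps^2)$ for unconstrained minimization and $\Theta(\log(1/\eps)/\eps^2)$ for minimization over a ball. The previous bound, due to Levi and Yoshida (2018), was exponential in $1/\eps^2$ and grew with the dimension. We also show that adaptive algorithms need $\eps^{-4}/\log^{O(1)}(1/\eps)$ queries for the first problem and $\Omega(\eps^{-4})$ queries for the second, matching our algorithms up to logarithmic factors. The latter bound also holds for the largest singular value and for Max-Cut. This settles the query complexity of Max-Cut in dense graphs at $\Theta(\eps^{-4})$. The best adaptive lower bound was $\Omega(\eps^{-3})$.
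\end{abstract}

\section{Introduction}

Regression, principal component analysis and kernel methods all come down to optimizing a quadratic function. When the coefficient matrix is dense and large, even reading it is expensive. It is then natural to ask whether a few coefficients suffice to estimate the optimal value.

The same question arises for minimization over a Euclidean ball. This is the trust region subproblem, and it includes the computation of extreme eigenvalues and singular values. For both problems, Hayashi and Yoshida~\cite{HY16} and Levi and Yoshida~\cite{LY18} studied a simple method: restrict the function to a random set of variables and solve the smaller problem. The analysis in~\cite{LY18} gives an error bound in terms of the $\ell_2$ norm of the solution, with a sample of size
\begin{equation}\label{eq:old}
\max\big\{O(\log^2 n/\eps^2),\ (1/\eps)^{O(1/\eps^2)}\big\}.
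\end{equation}

\subsection{Our Contributions}

We find the optimal sample size for both problems, and their query complexity up to logarithmic factors. Let $A\in[-L,L]^{n\times n}$ and $d,b\in[-L,L]^n$. The first problem is
\begin{equation}\label{eq:P}
\min_{v\in\R^n}\psi_{n,A,d,b}(v),\qquad \psi_{n,A,d,b}(v)=\ip v{Av}+n\ip v{\diag(d)v}+n\ip bv .
\end{equation}
Let $S$ be a sequence of $k$ independent uniform indices in $[n]$. The \emph{sampled function} is $\psi_{k,A|_S,d|_S,b|_S}$. Throughout, $\eps\in(0,1)$ and $C$ denotes a sufficiently large absolute constant.

\begin{theorem}\label{thm:main}
Suppose that Problem~\eqref{eq:P} has an optimal solution $v^*$ with value $z^*$, and put $K=\|v^*\|/\sqrt n$. If $k\ge C/\eps^2$, then both of the following hold with probability at least $2/3$.
\begin{enumerate}
\item If $\tilde v^*$ minimizes the sampled function, with value $\tilde z^*$, and $\tilde K=\|\tilde v^*\|/\sqrt k$, then
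\[
|\tilde z^*/k^2-z^*/n^2|\le \eps LK(1+\tilde K).
\]
\item Algorithm~\ref{alg:main}, which reads only the sampled coefficients and runs in time $O(k^3)$, outputs $z$ with
\[
|z-z^*/n^2|\le \eps LK(1+K).
\]
\end{enumerate}
The same holds when $S$ is a uniformly random $k$-element subset of $[n]$.
\end{theorem}

Part~1 concerns the estimator of~\cite[Theorem~1.1]{LY18}, whose sample is a uniform subset once its size is fixed. The error stated there is $\eps L\max\{K,\tilde K\}^2$. Up to a factor of two, Part~1 attains this error whenever $\max\{K,\tilde K\}\ge1$, with $O(1/\eps^2)$ in place of~\eqref{eq:old}. For smaller solutions the statement in~\cite{LY18} needs an additional term. Indeed, take $A=0$, $d=\one$ and $b=e_1$. A sample that misses index $1$ has $\tilde K=0$ and error exactly $K^2$.

Part~2 also removes the dependence on $\tilde v^*$. This matters because the sampled function may have a huge minimizer or be unbounded below.

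The second problem is
\begin{equation}\label{eq:ball}
\min_{\|v\|\le\rho\sqrt n}\psi_{n,A,d,b}(v).
\end{equation}

\begin{theorem}\label{thm:ball}
Suppose that $d\ge0$. Let $z^*$ be the value of Problem~\eqref{eq:ball}, and let $\tilde z^*$ be the minimum of the sampled function over the ball of radius $\rho\sqrt k$. If $k\ge C\eps^{-2}\log(2/\eps)$, then with probability at least $2/3$,
\[
|\tilde z^*/k^2-z^*/n^2|\le\eps L\rho(1+\rho).
\]
The same accuracy can be reached with $O(\eps^{-4}\log(2/\eps))$ non-adaptive queries. These sample and query bounds extend to arbitrary $d$ if the algorithm is given $\min_i d_i$.
\end{theorem}

Some information about $d$ is necessary, although~\cite[Theorem~1.2]{LY18} is stated without it. For $A=0$ and $b=0$, changing $d$ from $0$ to $-e_1$ changes $z^*/n^2$ by $\rho^2$, and noticing this takes $\Omega(n)$ queries.

Our lower bounds apply to all algorithms. A \emph{query} reads one coefficient. An algorithm \emph{examines} index $i$ if it reads $b_i$, $d_i$, or an entry in row or column $i$ of $A$.

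\begin{theorem}\label{thm:lower}
Let $\eps$ be sufficiently small, $n\ge C\eps^{-2}\log(1/\eps)$ and $L=1$. The following worst-case bounds hold for adaptive randomized algorithms with success probability $2/3$.
\begin{enumerate}
\item Estimating $z^*/n^2$ in Problem~\eqref{eq:P} to within $\eps$ requires examining $\Omega(\eps^{-2})$ indices and making $\eps^{-4}/\log^{O(1)}(1/\eps)$ queries. This holds even if $\psi$ is strictly convex and $K\le2$.
\item Estimating $z^*/n^2$ in Problem~\eqref{eq:ball} with $\rho=1$ and $b=d=0$, or estimating $\sigma_1(A)/n$, to within $\eps$ requires examining $\Omega(\eps^{-2}\log(1/\eps))$ indices and making $\Omega(\eps^{-4})$ queries.
\item Estimating the maximum cut of an $n$-vertex graph to within $\eps n^2$ requires $\Omega(\eps^{-4})$ queries to its adjacency matrix.
\end{enumerate}
\end{theorem}

The resulting picture is below. The sample sizes and the Max-Cut query complexity are tight up to constants. We do not close the logarithmic gaps between the query bounds in the first two rows.

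\begin{center}
\begin{tabular}{llll}
\toprule
Problem & Examined indices & Queries, lower bound & Queries, upper bound\\
\midrule
Unconstrained & $\Theta(\eps^{-2})$ & $\eps^{-4}/\log^{O(1)}(1/\eps)$ & $O(\eps^{-4})$\\
Ball, $\sigma_1$ & $\Theta(\eps^{-2}\log(1/\eps))$ & $\Omega(\eps^{-4})$ & $O(\eps^{-4}\log(1/\eps))$\\
Max-Cut & $\Theta(\eps^{-2})$ \cite{BW26} & $\Omega(\eps^{-4})$ & $O(\eps^{-4})$ \cite{He26,BW26}\\
\bottomrule
\end{tabular}
\end{center}

\subsection{Related work}

We know of no improvement of~\eqref{eq:old} for Problems~\eqref{eq:P} and~\eqref{eq:ball} in general, but the special case of eigenvalues has advanced considerably. Bhattacharjee et al.~\cite{BDD24} estimated all eigenvalues of a bounded symmetric matrix from $\log^{O(1)}(n)/\eps^3$ indices. Swartworth and Woodruff~\cite{SW25} reduced this to $O(\eps^{-2}\log^2(1/\eps))$ and noted a nearly quartic query lower bound for non-adaptive algorithms.

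Menand, Waingarten and Woodruff~\cite{MWW26} obtained $O(\eps^{-2}\log(1/\eps))$ indices in the row-norm sampling model. They also sketched a reduction giving $O(\eps^{-4}\log(1/\eps))$ queries for bounded entries. We therefore claim no novelty for our singular value upper bound. As they point out, their lower bounds do not apply to bounded entries. Theorem~\ref{thm:lower} shows that the logarithm in the sample size is necessary in this model too.

For Max-Cut, He~\cite{He26} and Bei and Wu~\cite{BW26} recently proved that $O(\eps^{-2})$ vertices suffice and that the non-adaptive query complexity is $\Theta(\eps^{-4})$; see also Bender and Krauthgamer~\cite{BK26}. Their upper bounds concern variables that are individually bounded. For adaptive algorithms,~\cite{He26} proves a lower bound of $\Omega(\eps^{-3})$. This is the closest predecessor of Theorem~\ref{thm:lower}.

\subsection{Techniques}

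Theorem~\ref{thm:main} needs no matrix approximation. The restriction of $v^*$ nearly satisfies the optimality equations of the sampled problem, and any two near-solutions of a symmetric system give nearly the same value.

For Theorem~\ref{thm:ball} we split $A$ into its large and small eigenvalues, as in~\cite{LY18,BDD24,SW25}. The new step is to count negative eigenvalues through a Schur complement. This turns the low-rank part, the diagonal term and the linear term into a single sum of independent rank-one matrices.

For the query lower bounds we hide a rank-one signal in a random matrix of dimension about $1/\eps^2$. Following~\cite{He26}, we bound the information in each answer by a prediction made from the final transcript. The difficulty is to control the final posterior, since an algorithm can read whole rows and columns. We make one factor of the signal Gaussian and the other a sign vector. Integrating out the first leaves an Ising model on the second. Whole columns then contribute essentially only to its diagonal, which is irrelevant, and whole rows contribute a matrix of norm less than one. So the log-concave representation of Bauerschmidt and Bodineau~\cite{BB19} applies.

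For Problem~\eqref{eq:P} we join logarithmically many such matrices in a path, as in the tridiagonal hard instances of convex optimization~\cite{Nes04}. The minimizer carries a sign from one end of the path to the other, while posterior correlations decay geometrically along it.

\section{Preliminaries}

We write $\|\cdot\|$ for the Euclidean and spectral norms, and $\|\cdot\|_F$ for the Frobenius norm. For $S=(s_1,\dots,s_k)$ we put $(v|_S)_l=v_{s_l}$ and $(A|_S)_{ll'}=A_{s_ls_{l'}}$. In Problems~\eqref{eq:P} and~\eqref{eq:ball} we assume that $A$ is symmetric, since it can be replaced by $(A+A^\top)/2$. Define
\[
H=A/n+\diag(d),\qquad \beta=b/\sqrt n,\qquad \tilde H=A|_S/k+\diag(d|_S),\qquad\tilde\beta=b|_S/\sqrt k .
\]
Then $\psi_{n,A,d,b}(\sqrt n\,x)/n^2=\ip x{Hx}+\ip\beta x$, and likewise for the sampled function.

For a symmetric matrix $M$, let $n_+(M)$ and $n_-(M)$ count its positive and negative eigenvalues. These counts are additive over an invertible principal block and its Schur complement. Let $\lambda_t^-(M)$ be the $t$-th smallest eigenvalue of $M$ if $t\le n_-(M)$, and $0$ otherwise.

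\begin{fact}[\cite{Tro12}]\label{fact:tropp}
Let $(c_l,x_l)$, $l\in[k]$, be independent copies of a finitely supported pair $(c,x)$, where $c$ is real and $\|x\|\le1$. For every symmetric matrix $G$,
\[
\E\tr\exp\Big(G+\sum_l c_lx_lx_l^\top\Big)\le\tr\exp\big(G+k\,\E[(e^c-1)xx^\top]\big).
\]
\end{fact}

This is Tropp's subadditivity of matrix cumulants, combined with $e^{cxx^\top}\preceq I+(e^c-1)xx^\top$. Take $G=0$, $c=1$ and $\Sigma=\E xx^\top$, and subtract $\tr I$ from both sides. This gives $\E e^{\|\sum x_lx_l^\top\|}-1\le\tr(e^{2k\Sigma}-I)\le2ke^{2k\|\Sigma\|}$. By Jensen's inequality and scaling,
\begin{equation}\label{eq:chernoff}
\E\Big\|\sum_lx_lx_l^\top\Big\|\le2k\,\|\E xx^\top\|+R^2\log(1+2k)\qquad\text{whenever }\|x\|\le R.
\end{equation}

\begin{fact}[Brascamp--Lieb~\cite{BL76}]\label{fact:BL}
Consider a density proportional to $e^{-V}$ on a convex domain, where $\nabla^2V\succeq aI$ and $a>0$. Then $|\Cov(f,g)|\le\Lip(f)\Lip(g)/a$ for all Lipschitz functions $f,g$.
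\end{fact}

\begin{fact}\label{fact:gauss}
Let $Z$ be a standard Gaussian matrix with both dimensions in $[m,2m]$. Let $1/m\le\alpha\le1/2$ and $\alpha'=\sqrt{\alpha\log(1/\alpha)}$. With probability $1-e^{-\Omega(\alpha m)}$, both of the following hold.
\begin{enumerate}
\item Every submatrix with at most $\alpha m$ rows and at most $\alpha m$ columns has norm $O(\alpha'\sqrt m)$.
\item The Gram matrix of every set of at most $\alpha m$ rows, or of at most $\alpha m$ columns, is within $O(\alpha'm)$ of its expectation in spectral norm.
\end{enumerate}
\end{fact}

This follows by a union bound from~\cite[Theorem~II.13]{DS01}: for $p\le q$, the singular values of a $p\times q$ standard Gaussian matrix lie within $\sqrt p+t$ of $\sqrt q$ with probability at least $1-2e^{-t^2/2}$.

\section{Spectral Decomposition and Sampling Lemmas}

This section proves the sampling theorem behind Theorem~\ref{thm:ball}. For $\tau\in\R$, let
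\[
M(\tau)=\begin{pmatrix}H&\beta/2\\ \beta^\top/2&\tau\end{pmatrix},\qquad
\tilde M(\tau)=\begin{pmatrix}\tilde H&\tilde\beta/2\\ \tilde\beta^\top/2&\tau\end{pmatrix}.
\]

\begin{theorem}\label{thm:sampling}
Suppose that $L=1$, $d\ge0$ and $k\ge C\eps^{-2}\log(2/\eps)$. With probability at least $9/10$, we have $|\lambda_t^-(\tilde M(\tau))-\lambda_t^-(M(\tau))|\le\eps$ for all $t\ge1$ and $\tau\in[-2,2]$.
\end{theorem}

Put $\eta=\eps/1000$. We may assume $\log(1+2k)\le k\eta^2$. Let the diagonal matrix $\Lambda$ hold the eigenvalues of $A/n$ of magnitude more than $2\eta$, and let $U$ hold the corresponding orthonormal eigenvectors. There are at most $1/(4\eta^2)$ of them, since $\|A\|_F\le n$. Define
\[
\Astr=nU\Lambda U^\top,\qquad\Apsd=A-\Astr,\qquad\phi_i=U^\top Ae_i/\sqrt n=\sqrt n\,\Lambda U^\top e_i .
\]
Then $\|\phi_i\|\le1$, $\Astr_{ij}=\phi_i^\top\Lambda^{-1}\phi_j$ and $\|\Apsd\|\le2\eta n$.

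We need two lemmas. The first controls the pseudorandom part, using the decoupling approach of~\cite{RV07,MWW26}.

\begin{lemma}\label{lem:psd}
$\E\|\Apsd|_S\|\le22\eta k$.
\end{lemma}
\begin{proof}
The diagonal entries have magnitude at most $1+1/(2\eta)\le\eta k$. The off-diagonal part is four times the average, over all $I\subseteq[k]$, of its $I\times([k]\setminus I)$ block. Hence its expected norm is at most $4\,\E\|\Apsd|_{S\times S'}\|$, where $S'$ is an independent copy of $S$.

Let $T$ be the matrix with $Tv=v|_{S'}$. The rows of $T\Apsd/\sqrt n$ have norm at most $1$, and those of $\sqrt n\,TU$ have norm at most $1/(2\eta)$. So~\eqref{eq:chernoff} gives
\[
\E\|T\Apsd\|^2/n\le9k\eta^2,\qquad \E\, n\|TU\|^2\le3k .
\]
Given $S'$, the rows of $\Apsd|_{S\times S'}$ are independent samples of $T\Apsd e_i=TAe_i-\sqrt n\,TU\phi_i$. These have norm at most $R=\sqrt k+\sqrt n\|TU\|$, and $\E R^2\le8k$. Their second moment matrix has norm $\|T\Apsd\|^2/n$. Applying~\eqref{eq:chernoff} again,
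\[
\E\|\Apsd|_{S\times S'}\|^2\le2k\cdot9k\eta^2+8k\cdot k\eta^2=26k^2\eta^2 .
\]
The lemma follows since $4\sqrt{26}+1<22$.
\end{proof}

For the structured part, append the linear term to $\phi_i$ by setting $\chi_i=(\phi_i,b_i/2)$. For $\mu>0$, let
\[
\Sigma(\mu)=\frac1n\sum_{i=1}^n\frac{\chi_i\chi_i^\top}{d_i+\mu},\qquad
\tilde\Sigma(\mu)=\frac1k\sum_{l=1}^k\frac{\chi_{s_l}\chi_{s_l}^\top}{d_{s_l}+\mu}.
\]

\begin{lemma}\label{lem:str}
With probability at least $19/20$, for every positive multiple $\mu<3$ of $\eta$,
\[
\tilde\Sigma(\mu+\eta)\preceq\Sigma(\mu)+\eta I\qquad\text{and}\qquad\Sigma(\mu+\eta)\preceq\tilde\Sigma(\mu)+\eta I .
\]
\end{lemma}
\begin{proof}
Fix $\mu$, and let $x_i=\chi_i/\sqrt2$ and $y_i=\eta/(d_i+\mu)$. Note that $y_i/(1+y_i)=\eta/(d_i+\mu+\eta)$. Apply Fact~\ref{fact:tropp} with $c_i=y_i/(1+y_i)$ and $G=-\frac{k\eta}2\Sigma(\mu)$. Since $e^{c_i}-1\le y_i$,
\[
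\E\tr\exp\Big(\frac{k\eta}2\big(\tilde\Sigma(\mu+\eta)-\Sigma(\mu)\big)\Big)\le\tr I\le\eta^{-2}.
\]
So the first inequality fails with probability at most $\eta^{-2}e^{-k\eta^2/2}$. For the second, take $c_i=-y_i$ and $G=\frac{k\eta}2\Sigma(\mu+\eta)$, and use $e^{-y}-1\le-y/(1+y)$. A union bound over $\mu$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:sampling}]
With probability at least $9/10$, the conclusion of Lemma~\ref{lem:str} holds and $\|\Apsd|_S\|\le440\eta k$. Assume this, and fix $\tau$. For $\sigma=\pm\eta$, let $F_\sigma$ be $M(\tau)$ with $A/n$ replaced by $U\Lambda^2(\Lambda+\sigma I)^{-1}U^\top$. Let $\tilde F$ be $\tilde M(\tau)$ with $A$ replaced by $\Astr$. Then
\begin{equation}\label{eq:F}
\|F_\sigma-M(\tau)\|\le2\eta,\qquad\|\tilde F-\tilde M(\tau)\|\le440\eta .
\end{equation}
Both $M(\tau)$ and $\tilde M(\tau)$ are $\succeq-\frac52I$, so all eigenvalues of $F_\sigma$ and $\tilde F$ exceed $-3$.

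For $\mu>0$, we count the negative eigenvalues of
\[
\begin{pmatrix}\diag(d)+\mu I&U\Lambda&\beta/2\\ \Lambda U^\top&-(\Lambda+\sigma I)&0\\ \beta^\top/2&0&\tau+\mu\end{pmatrix}
\]
in two ways. Eliminating the middle block gives $n_+(\Lambda)+n_-(F_\sigma+\mu I)$. Eliminating the first block, which is positive definite, gives the right side of
\begin{align*}
n_+(\Lambda)+n_-(F_\sigma+\mu I)&=n_+\big(\diag(\Lambda+\sigma I,-\tau-\mu)+\Sigma(\mu)\big).
\intertext{The same computation for the sample, with $\sigma=0$, gives}
n_+(\Lambda)+n_-(\tilde F+\mu I)&=n_+\big(\diag(\Lambda,-\tau-\mu)+\tilde\Sigma(\mu)\big).
\end{align*}
Since $n_+$ is monotone in the semidefinite order, Lemma~\ref{lem:str} yields
\[
n_-(\tilde F+(\mu+\eta)I)\le n_-(F_\eta+\mu I),\qquad n_-(F_{-\eta}+(\mu+\eta)I)\le n_-(\tilde F+\mu I)
\]
for every positive multiple $\mu$ of $\eta$. (For $\mu\ge3$ the left sides vanish.) Therefore, for all $t$,
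\[
\lambda_t^-(F_\eta)-2\eta\le\lambda_t^-(\tilde F)\le\lambda_t^-(F_{-\eta})+2\eta .
\]
By~\eqref{eq:F} and Weyl's inequality, the total error is at most $444\eta\le\eps$.
\end{proof}

\section{Applications}

\subsection{Quadratic Function Minimization}

The sampled problem is solved by a zero of the residual $r(w)=\tilde Hw+\tilde\beta/2$. Our algorithm instead finds a short vector with a small residual. This is a ridge regression, so it always has a solution and takes time $O(k^3)$.

\begin{algorithm}[h]
\caption{Estimate the unconstrained minimum}\label{alg:main}
\begin{algorithmic}[1]
\State Draw $S$, and read $A|_S$, $d|_S$ and $b|_S$.
\State Compute the vector $w\in\R^k$ that minimizes $\|\tilde Hw+\tilde\beta/2\|^2+L^2\|w\|^2/k$.
\State \Return $z=\ip{\tilde\beta}w/2$.
\end{algorithmic}
\end{algorithm}

By scaling we may assume $L=1$. Optimality of $v^*$ gives $2Hv^*+b=0$ and $z^*/n^2=\ip b{v^*}/(2n)$. Let $x=v^*|_S/\sqrt k$.

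\begin{lemma}\label{lem:residual}
For sampling with or without replacement,
\[
\E\|x\|^2=K^2,\qquad\E\big(\ip{\tilde\beta}x/2-z^*/n^2\big)^2\le K^2/(4k),\qquad\E\|r(x)\|^2\le5K^2/k .
\]
\end{lemma}
\begin{proof}
The first two claims are the mean and variance of sample averages. For the third, let $g_{ij}=A_{ij}v_j^*-(Av^*)_i/n$. Then
\[
\sum_jg_{ij}=0,\qquad\frac1n\sum_jg_{ij}^2\le K^2,\qquad\frac1n\sum_ig_{ii}^2\le4K^2 .
\]
The diagonal and linear terms cancel in $r(x)$ because $2Hv^*+b=0$. Hence $\E\|r(x)\|^2=k^{-2}\,\E(\sum_lg_{s_1s_l})^2$. Condition on $s_1=i$. With replacement, the sum has mean $g_{ii}$ and variance at most $(k-1)K^2$. Without replacement, it has mean $(1-\frac{k-1}{n-1})g_{ii}$ and variance at most $(k-1)\frac n{n-1}K^2\le kK^2$. In both cases $\E\|r(x)\|^2\le(k+4)K^2/k^2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $\Delta=\|r(x)\|^2+\|x\|^2/k$. By Lemma~\ref{lem:residual} and Markov's inequality, with probability at least $4/5$,
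\[
\Delta\le60K^2/k\qquad\text{and}\qquad|\ip{\tilde\beta}x/2-z^*/n^2|\le2K/\sqrt k .
\]
Since $\tilde H$ is symmetric, every $w\in\R^k$ satisfies
\begin{equation}\label{eq:identity}
\ip{\tilde\beta}w/2-\ip{\tilde\beta}x/2=\ip{r(x)}w-\ip{r(w)}x .
\end{equation}
For Part~1, take $w=\tilde v^*/\sqrt k$. Then $r(w)=0$, $\|w\|=\tilde K$ and $\ip{\tilde\beta}w/2=\tilde z^*/k^2$. So the error is at most $(8\tilde K+2)K/\sqrt k$.

For Part~2, the vector computed by the algorithm satisfies $\|r(w)\|^2+\|w\|^2/k\le\Delta$. By Cauchy--Schwarz, the right side of~\eqref{eq:identity} has magnitude at most $\sqrt k\,\Delta$. So the error is at most $(60K+2)K/\sqrt k$.
\end{proof}

\subsection{Minimization over a Ball}

\begin{proof}[Proof of Theorem~\ref{thm:ball}]
Substitute $v=\rho\sqrt n\,x$ and divide the objective by $L\rho(1+\rho)$. This reduces the theorem to the case $L=\rho=1$ with target error $\eps$. Let $\zeta=\min_{\|x\|\le1}(\ip x{Hx}+\ip\beta x)$, which lies in $[-2,0]$.

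We use a standard eigenvalue formulation of the trust region subproblem (compare~\cite{RW97}). By the S-lemma~\cite{PT07}, a number $\zeta'$ is at most $\zeta$ if and only if $M(-\zeta'-2\mu)+\mu I\succeq0$ for some $\mu\ge0$. For $\zeta'=\zeta$, the last diagonal entry forces $\mu\le-\zeta$, and so $|\zeta+2\mu|\le2$. Hence
\[
\zeta=\max_{|\tau|\le2}\big(2\lambda_1^-(M(\tau))-\tau\big).
\]
The same formula holds for the sample. The first claim now follows from Theorem~\ref{thm:sampling} with accuracy $\eps/2$.

To save queries we sparsify the sample, as in~\cite{BDD24,MWW26}. Take $k=\Theta(\eps^{-2}\log(2/\eps))$. Read each entry of $A|_S$ on or above the diagonal independently with probability $p=\min\{1,C/(k\eps^2)\}$. Rescale the entries read by $1/p$, and set the others to zero. The error matrix is symmetric, with independent centered entries of variance and magnitude at most $1/p$. By~\cite{BvH16}, its expected norm is $O(\sqrt{k/p}+\sqrt{\log k}/p)$, which is at most $\eps k/20$ when $p<1$. So with probability $19/20$ the normalized value changes by at most $\eps$. The expected number of queries is $O(k/\eps^2)$, and we abort if it is exceeded by a large constant factor. Rescaling $\eps$ gives the second claim.

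Finally, suppose that $d_*=\min_id_i<0$ is known and is attained at $i$. Let $\zeta_0$ be the value of the problem with diagonal $d-d_*\one\ge0$. Clearly $\zeta\ge\zeta_0+d_*$. Conversely, take a minimizer for $\zeta_0$ and increase the magnitude of its $i$-th coordinate until its norm is $1$. This changes the shifted objective by at most $4/\sqrt n$, so $\zeta\le\zeta_0+d_*+4/\sqrt n$. It therefore suffices to estimate $\zeta_0$, unless $n=O(\eps^{-2})$, in which case we read the whole input.
\end{proof}

\subsection{Singular Values}

Let $B\in[-1,1]^{n\times m}$. Form a symmetric matrix indexed by two copies of $[n]\times[m]$. Its entry between $(i,j)$ in the first copy and $(i',j')$ in the second is $B_{ij'}$, and it is zero within each copy. After division by the dimension, its nonzero eigenvalues are $\pm\sigma_t(B)/(2\sqrt{nm})$. Apply Theorem~\ref{thm:sampling} with $b=d=0$ and $\tau=0$, and sparsify as above. This estimates all $\sigma_t(B)$ to within $\eps\sqrt{nm}$, using $O(\eps^{-2}\log(2/\eps))$ rows and columns and $O(\eps^{-4}\log(2/\eps))$ queries.

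\section{Lower Bounds}

In this section we prove Theorem~\ref{thm:lower}. The inputs are random, so we may fix the coins of the algorithm. We may also assume that no query is repeated. The notation $o(1)$ refers to $\eps\to0$.

Given $B\in[-1,1]^{N\times N}$ with $2N\le n$, let $A_B$ be $\left(\begin{smallmatrix}0&B\\B^\top&0\end{smallmatrix}\right)$ padded with zeros to size $n$. Then $\sigma_1(A_B)=\|B\|$. Moreover, Problem~\eqref{eq:ball} for $A_B$, with $\rho=1$ and $b=d=0$, has $z^*/n^2=-\|B\|/n$. So for Part~2 it suffices to show that $\|B\|/n$ is hard to estimate.

\subsection{The Number of Examined Indices}

\begin{proof}[Proof of the index bounds in Theorem~\ref{thm:lower}]
For Part~1, take $A=0$, $d=\one$ and $b\in\{0,1\}^n$. Then $K\le1/2$, and $-4z^*/n^2$ is the fraction of ones in $b$. Estimating this fraction to within $4\eps$ requires $\Omega(\eps^{-2})$ entries of $b$.

For Part~2, let $m$ be the largest power of two that is at most $\eps^{-2}/64$. Let $N\in[n/4,n/2]$ be a multiple of $m$. Give each row $i\in[N]$ an independent type in $[m]$. Row $i$ of $B$ is the corresponding row of an $m\times m$ Hadamard matrix, repeated $N/m$ times. Rows of different types are orthogonal, so $\|B\|^2$ equals $N$ times the largest number of rows with a common type.

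In the first distribution the types are uniform. In the second we choose a uniform $j\in[m]$ and draw the types from $p^j=(1-8/m)\,\mathrm{Unif}+(8/m)\delta_j$. Since $N\ge Cm\log m$, with probability $1-o(1)$ we have $\|B\|\le N\sqrt{2/m}$ in the first case and $\|B\|\ge N\sqrt{8/m}$ in the second. These bounds differ by more than $2\eps n$.

An algorithm that examines $k$ indices can be simulated from $k$ independent types. The $\chi^2$ divergence between the two laws of these types is
\[
\E_{j,j'}\Big(m\sum_tp^j_tp^{j'}_t\Big)^k-1=\E_{j,j'}\Big(1+\frac{64}m\Big(1_{j=j'}-\frac1m\Big)\Big)^k-1\le\frac{e^{64k/m}}m .
\]
This is $o(1)$ for $k\le(m\log m)/128$.
\end{proof}

\subsection{Adaptive Queries to a Spiked Matrix}

Let $m$ be large, let $C\le\kappa\le\log^{O(1)}m$, and set
\[
\theta=\sqrt{\kappa/m},\qquad\delta=\kappa^{-40},\qquad\gamma=\kappa^{-9},\qquad a=1/(4\kappa).
\]
Constants in $O(\cdot)$ do not depend on $\kappa$. A \emph{spiked matrix} is
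\[
Y=\theta uv^\top+Z\in\R^{m\times2m},
\]
where $v\in\{\pm1\}^{2m}$, and $u$ and $Z$ are standard Gaussian, independent of each other and of $v$.

Suppose that an adaptive algorithm reads a set $\Omega_0$ of at most $\delta^2m^2$ entries of $Y$. A row or column is \emph{heavy} if it contains more than $\delta m$ of them, and \emph{light} otherwise. The sets $\cR$ and $\cC$ of heavy rows and columns have size at most $\delta m$. When the algorithm stops, we reveal all heavy rows and columns. Let $\Omega$ be the resulting set of revealed entries, and call the record $\cG$ of these entries the \emph{completed transcript}.

Let $t_i$ be the number of revealed entries in row $i$. Then $t_i=2m$ for heavy rows, $t_i\le2\delta m$ for light rows, and $|\Omega|\le4\delta m^2$. Writing $Y_\Omega$ for $Y$ with zeros outside $\Omega$, define
\[
X=Y_\Omega/\sqrt m,\qquad W=\diag\big(1/(1+\theta^2t_i)\big),\qquad J=\kappa X^\top WX .
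\]
Each revealed position is determined by earlier answers. So the likelihood of $\cG$, as a function of $(u,v)$, is proportional to $\prod_i\exp(\theta u_i(Y_\Omega v)_i-\theta^2t_iu_i^2/2)$. Integrating out $u$ shows that
\begin{equation}\label{eq:post}
\text{the likelihood of $v$ is proportional to }e^{v^\top Jv/2},\qquad\text{and}\qquad\E[u\mid v,\cG]=\sqrt\kappa\,WXv .
\end{equation}
The next lemma describes $J$. We write $X_\cR$ and $Z_\cR$ for the submatrices formed by the heavy rows.

\begin{lemma}\label{lem:structure}
There is a matrix $\Gamma$, determined by $\cG$, such that $y^\top Jy-\|\Gamma y\|^2$ is constant over $y\in\{\pm1\}^{2m}$, and the following hold with probability $1-O(m^{-3})$.
\begin{enumerate}
\item $\|X\|_F^2=O(\gamma^2m)$ and $\|X_\cR-Z_\cR/\sqrt m\|=O(\gamma)$.
\item $\Gamma=\binom{\nu X_\cR}{\Gamma_0}$, where $\nu^2=\kappa/(1+2\kappa)$ and $\Gamma_0$ is a $2m\times2m$ matrix of norm $O(\kappa^{-4})$.
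\item $\|\Gamma\|^2\le1-a$.
\end{enumerate}
This remains true if the choice of queries also depends on other random variables independent of $Z$.
\end{lemma}
\begin{proof}
Write $X$ as the sum of three parts: the heavy rows, the part $X_1$ in light rows and heavy columns, and the part $X_0$ in light rows and light columns.

\emph{The signal.} By a sixth moment bound, $\sum u_i^4\le4m$ with probability $1-O(m^{-3})$. Also $\sum t_i^2\le8\delta m^3$. By Cauchy--Schwarz,
\[
\|X-Z_\Omega/\sqrt m\|_F^2=\kappa m^{-2}\sum_it_iu_i^2=O(\kappa\sqrt\delta)=O(\gamma^2).
\]
It thus suffices to estimate the corresponding parts of $Z_\Omega/\sqrt m$.

\emph{Heavy rows and columns.} Let $\Pi$ be the coordinate projection onto $\cC$. Fact~\ref{fact:gauss} with $\alpha=\delta$ holds for all small sets at once, and gives
\[
\|X_\cR X_\cR^\top-2I\|=O(\gamma),\qquad\|X_1^\top X_1-\Pi\|=O(\gamma).
\]
In the second estimate, item~1 of the fact accounts for the missing block $\cR\times\cC$.

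\emph{The light part.} We show that $\|X_0\|=O(\gamma)$. Condition on $u$, $v$ and any additional variables. Each query then reveals a fresh standard Gaussian entry of $Z$. The exponential martingale bound gives, for fixed vectors $y,y'$ and fixed $t,\sigma>0$,
\begin{equation}\label{eq:mart}
\Pr\Big[y^\top Z_{\Omega_0}y'\ge t\ \text{ and }\sum_{(i,j)\in\Omega_0}y_i^2y_j'^2\le\sigma^2\Big]\le e^{-t^2/(2\sigma^2)} .
\end{equation}
For every set $T$ of rows or columns, fix a $\frac14$-net of size at most $9^{|T|}$ in the unit sphere of $\R^T$. The norm of a submatrix is at most twice the maximum of its bilinear form over the corresponding nets.

There are $\exp(O(\sqrt\delta\log(1/\delta)m))$ pairs of net vectors whose sets have size at most $\sqrt\delta m$. By~\eqref{eq:mart} with $\sigma=1$, with probability $1-e^{-\Omega(\sqrt\delta m)}$ every submatrix of $Z_{\Omega_0}$ with both dimensions at most $\sqrt\delta m$ has norm $O(\gamma\sqrt m)$.

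Now consider all pairs $(y,y')$ of net vectors, of which there are at most $10^{3m}$. Write $y=y_++y_-$, where $y_+$ holds the coordinates whose square exceeds $1/(\sqrt\delta m)$. Split $y'$ in the same way. Then
\[
y^\top Z_{\Omega_0}y'=y_+^\top Z_{\Omega_0}y'_++y_-^\top Z_{\Omega_0}y'+y_+^\top Z_{\Omega_0}y'_- .
\]
The first term is $O(\gamma\sqrt m)$ by the previous paragraph. If $y$ and $y'$ are supported on light rows and columns, then for each of the other two terms the sum in~\eqref{eq:mart} is at most $\delta m/(\sqrt\delta m)=\sqrt\delta$. Take a union bound over all pairs, with $\sigma^2=\sqrt\delta$ and $t=C\delta^{1/4}\sqrt m$. With probability $1-e^{-m}$, both terms are $O(\gamma\sqrt m)$ for every pair with light supports. Hence $\|X_0\|=O(\gamma)$.

\emph{Conclusion.} The three parts have ranks at most $\delta m$, $\delta m$ and $m$, and norms $O(1)$, $O(1)$ and $O(\gamma)$. This proves item~1. We have $W_{ii}=1/(1+2\kappa)$ on heavy rows and $W_{ii}=1-O(\kappa\delta)$ on light rows. Therefore
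\[
E:=J-\nu^2X_\cR^\top X_\cR-\kappa\Pi\qquad\text{satisfies}\qquad\|E\|=O(\kappa\gamma)=O(\kappa^{-8}).
\]
Let $\Gamma_0=(E+\|E\|I)^{1/2}$, and define $\Gamma$ as in item~2. Then $J-\Gamma^\top\Gamma$ is diagonal, so its quadratic form is constant on sign vectors. Finally, $\|\Gamma\|^2\le2\kappa/(1+2\kappa)+O(\kappa^{-8})\le1-a$.
\end{proof}

The algorithms will see only $\sign(Y)$, taken entrywise. Given $u$ and $v$, this matrix has independent entries and mean $wv^\top$, where $w_i=\operatorname{erf}(\theta u_i/\sqrt2)$. Put $\omega^2=\E w_i^2=(2/\pi+o(1))\theta^2$. Also $\E|w_i|=(2/\pi+o(1))\theta$ and $|w_i|\le\theta|u_i|$. With probability $1-O(m^{-1/2})$,
\begin{equation}\label{eq:sign}
\|\sign(Y)-wv^\top\|\le C_0\sqrt m,\qquad\big|\|w\|-\omega\sqrt m\big|\le1,\qquad\|w\|_1\ge\theta m/2,
\end{equation}
where $C_0$ is an absolute constant. The first bound is the usual net bound for independent bounded centered entries, and the others follow from Chebyshev's inequality. The first bound also gives $\|\sign(Z)\|\le C_0\sqrt m$ with the same probability.

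\subsection{Balls, Singular Values and Max-Cut}

\begin{lemma}\label{lem:detect}
Let $\kappa$ be a sufficiently large constant and let $v$ be uniform. For large $m$, no adaptive algorithm making at most $\delta^2m^2$ queries distinguishes $Y$ from a standard Gaussian matrix with advantage more than $1/10$.
\end{lemma}
\begin{proof}
We first bound the posterior covariance of $v$, using the representation of~\cite{BB19}. Call $\cG$ \emph{good} if the bounds on $\|X\|_F$ and $\|\Gamma\|$ in Lemma~\ref{lem:structure} hold, and condition on a good $\cG$. Let $g$ be $\Gamma v$ plus an independent standard Gaussian vector. By~\eqref{eq:post}, the joint density of $(v,g)$ is proportional to $\exp(-\|g\|^2/2+\ip{\Gamma^\top g}v)$.

Given $g$, the coordinates of $v$ are independent, with mean $\tanh(\Gamma^\top g)$. The negative log-density of $g$ is $\|g\|^2/2-\sum_j\log\cosh(\Gamma^\top g)_j$ up to a constant, and its Hessian is at least $aI$. For a unit vector $y$, Fact~\ref{fact:BL} and the law of total variance bound the variance of $\ip yv$ by $1+(1-a)/a=4\kappa$. By symmetry, $v$ has mean zero. Hence $\|\E[vv^\top\mid\cG]\|\le4\kappa$.

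Let $\Xi=\E[uv^\top\mid\cG]=\sqrt\kappa\,WX\,\E[vv^\top\mid\cG]$. For good $\cG$ we obtain $\|\Xi\|_F^2=O(\kappa^3\gamma^2m)$. The remaining transcripts have probability $O(m^{-3})$, and contribute at most $2m\,\E[1_{\mathrm{bad}}\|u\|^2]=O(\sqrt m)$ to $\E\|\Xi\|_F^2$. Thus
\begin{equation}\label{eq:Xi}
\theta^2\,\E\|\Xi\|_F^2=O(\kappa^4\gamma^2)+o(1).
\end{equation}

We now bound the KL divergence of the algorithm's transcript under $Y$ from its transcript under pure noise. Let $(i,j)$ be the $t$-th query, let $\xi_t=u_iv_j$, and let $\E_t$ denote expectation given the earlier answers. The next answer is $\theta\xi_t$ plus an independent standard Gaussian. Its KL divergence from $N(0,1)$ is at most its $\chi^2$ divergence, which equals
\[
\E_t\,e^{\theta^2\xi_t\xi_t'}-1\le\theta^2(\E_t\xi_t)^2+\theta^4\,\E_t\big[\xi_t^4e^{\theta^2\xi_t^2}\big].
\]
Here $\xi_t'$ is a conditionally independent copy of $\xi_t$. We used $e^x\le1+x+x^2e^{|x|}/2$ and $|\xi\xi'|\le(\xi^2+\xi'^2)/2$.

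We sum these bounds using the chain rule. As in~\cite{He26}, Jensen's inequality gives $\E(\E_t\xi_t)^2\le\E\,\Xi_{ij}^2$. The queries are distinct, so the first terms sum to at most~\eqref{eq:Xi}. If $q_i$ is the number of queries in row $i$, then $\sum q_i^2\le2\delta^2m^3$. By Cauchy--Schwarz, the second terms sum to
\[
\theta^4\,\E\sum_iq_iu_i^4e^{\theta^2u_i^2}\le\theta^4\sqrt{2\delta^2m^3}\cdot O(\sqrt m)=O(\kappa^2\delta).
\]
The total divergence is $O(\kappa^{-14})+o(1)$, and Pinsker's inequality proves the lemma.
\end{proof}

\begin{proof}[Proof of the query bounds in Theorem~\ref{thm:lower}, Parts 2 and 3]
Let $m=\lfloor(200\eps)^{-2}\rfloor$, and let $N\in[n/8,n/4]$ be a multiple of $2m$. Start from either $\sign(Z)$ or $\sign(Y)$. Repeat each row $N/m$ times and each column $N/(2m)$ times to obtain an $N\times N$ matrix $B$. Write $\|B\|_{\infty\to1}=\max_{y,y'\in[-1,1]^N}y^\top By'$.

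In the first case, with probability $1-o(1)$,
\[
\|B\|_{\infty\to1}/N^2\le\|B\|/N\le C_0/\sqrt m .
\]
In the second case,~\eqref{eq:sign} gives $\sign(w)^\top\sign(Y)\,v\ge(\sqrt\kappa-\sqrt2C_0)m^{3/2}$. So for a large constant $\kappa$, with probability $1-o(1)$,
\[
\|B\|/N\ge\|B\|_{\infty\to1}/N^2\ge(C_0+1)/\sqrt m .
\]
Thus an estimate of $\|B\|$ to within $\eps n$, or of $\|B\|_{\infty\to1}$ to within $\eps n^2$, distinguishes the two cases with advantage $1/3-o(1)$. By Lemma~\ref{lem:detect}, this requires more than $\delta^2m^2=\Omega(\eps^{-4})$ queries. Part~2 follows.

For Part~3, create two vertices $(i,\pm)$ for each row of $B$ and two vertices $(j,\pm)$ for each column. Make the row vertices a clique and the column vertices a clique. Join $(i,\sigma)$ to $(j,\sigma')$ when $B_{ij}=-\sigma\sigma'$. Add isolated vertices to reach size $n$.

For a $\pm1$ labeling $x$, let $p$ and $p'$ be its sums over the two cliques. Put $y_i=(x_{i,+}-x_{i,-})/2$ for rows, and define $y'_j$ in the same way for columns. The cut has size
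\[
3N^2-(p^2+pp'+p'^2)/4+y^\top By' .
\]
Labelings that give opposite signs to twin vertices have $p=p'=0$ and realize all sign vectors $y,y'$. So the maximum cut is exactly $3N^2+\|B\|_{\infty\to1}$. Each adjacency query needs at most one entry of $B$.
\end{proof}

\subsection{Unconstrained Minimization}

Let $m=\lceil\eps^{-2}\rceil$, $\ell=\lceil2\log_2m\rceil$, $p=2\ell+1$ and $\kappa=p^8$. Choose a sign $s$ and vectors $v^1,\dots,v^{\ell-1}\in\{\pm1\}^m$ uniformly and independently. Put $v^0=\one$, $v^\ell=s\one$ and $x^j=(v^{j-1},v^j)$. For $j\in[\ell]$, let
\[
Y^j=\theta u^j(x^j)^\top+Z^j
\]
be spiked matrices with independent $u^j$ and $Z^j$.

The instance has $n=pm$ indices, divided into layers $V_0,U_1,V_1,\dots,U_\ell,V_\ell$ of size $m$. The symmetric matrix $A$ equals $-\sign(Y^j)$ on $U_j\times(V_{j-1}\cup V_j)$, and is zero between layers that are not consecutive, and within each layer. Finally, let
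\[
d=(2\omega/p)\one,\qquad b=-(2\omega/p)\one_{V_0\cup V_\ell}.
\]
We show that the optimal value determines $s$, and that few queries do not.

\begin{lemma}\label{lem:gap}
With probability $1-o(1)$, we have $H\succ0$, $K\le2$ and
\[
\frac{z^*}{n^2}=-\frac\omega{p^2}\Big(2-\frac{2(1-s)}{p+1}+O(p^{-3/2})\Big).
\]
\end{lemma}
\begin{proof}
Let $Q$ be the $n\times p$ matrix whose columns, supported on successive layers, are the unit vectors in the directions $v^0,w^1,v^1,\dots,w^\ell,v^\ell$. Here $w^j$ is the vector $w$ of~\eqref{eq:sign} for $Y^j$. Let $P$ be the adjacency matrix of the path on $p$ vertices. By~\eqref{eq:sign}, $A+\omega m\,QPQ^\top$ is block tridiagonal with blocks of norm $O(\sqrt m)$. Hence
\[
H=(\omega/p)(2I-QPQ^\top+E),\qquad\|E\|=O(\kappa^{-1/2})=O(p^{-4}).
\]
Since $2I-QPQ^\top\succeq p^{-2}I$, we get $H\succ0$.

We have $b=-(2\omega/p)\sqrt m\,Qf$ for $f=e_1+se_p$. The solution of $(2I-P)y=f$ is $y=\one$ if $s=1$, and $y_i=1-2i/(p+1)$ if $s=-1$. Therefore
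\[
v^*=-H^{-1}b/2=\sqrt m\,(Qy+h),\qquad\|h\|\le2p^2\|E\|\,\|y\|=O(p^{-3/2}).
\]
This gives $K\le2$ and $z^*/n^2=\ip b{v^*}/(2n)=-(\omega/p^2)(\ip fy+O(p^{-3/2}))$, as claimed.
\end{proof}

\begin{lemma}\label{lem:hide}
An adaptive algorithm that reads at most $\delta^2m^2$ entries of $Y^1,\dots,Y^\ell$ guesses $s$ with probability at most $1/2+o(1)$.
\end{lemma}
\begin{proof}
Complete the transcript in every $Y^j$, and call the result $\cG$. Let $\cR_j$ and $\Gamma_j$ be given by Lemma~\ref{lem:structure} for $Y^j$, whose conclusions hold for all $j$ with probability $1-o(1)$. Split $\Gamma_j=(\Gamma_j^-\ \Gamma_j^+)$ into its first and last $m$ columns. Let $g^j=\Gamma_jx^j+\xi^j$, where the $\xi^j$ are independent standard Gaussian vectors. Define the symmetric convex sets
\[
\cK_j=\{g:\|\Gamma_j^\top g\|\le\kappa^{-2}\sqrt m\},\qquad\cK=\cK_1\times\dots\times\cK_\ell .
\]

\emph{Step 1: $g\in\cK$ with probability $1-o(1)$.} We have
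\[
\|\Gamma_j^\top g^j\|\le\|\Gamma_jx^j\|+\|\Gamma_j^\top\xi^j\| .
\]
The vector $Y^jx^j/\sqrt m$ has independent $N(0,4\kappa+2)$ entries. With probability $1-O(m^{-3})$, their fourth powers sum to $O(\kappa^2m)$. By Cauchy--Schwarz, its restriction to $\cR_j$ then has squared norm $O(\kappa\sqrt\delta m)$. So $\|\Gamma_jx^j\|=O(\kappa^{-4}\sqrt m)$.

Also $\|\Gamma_j\|_F^2=O(\kappa^{-8}m)$. By Markov's inequality, $\|\Gamma_j^\top\xi^j\|$ exceeds $\kappa^{-2}\sqrt m/2$ with probability $O(\kappa^{-4})$. A union bound over $j$ completes this step.

\emph{Step 2: consecutive matrices interact weakly.} For $h\in\R^m$, put $D_h=\diag(\sech^2h_i)$. We claim that with probability $1-o(1)$,
\begin{equation}\label{eq:cross}
\|\Gamma_j^+D_h(\Gamma_{j+1}^-)^\top\|\le a/4\qquad\text{for all }j<\ell\text{ and all }\|h\|\le2\kappa^{-2}\sqrt m .
\end{equation}
Let $G_1$ consist of the rows $\cR_j$ of the right half of $Z^j$. Let $G_2$ consist of the rows $\cR_{j+1}$ of the left half of $Z^{j+1}$. By Lemma~\ref{lem:structure}, the left side of~\eqref{eq:cross} is at most $\|G_1D_hG_2^\top\|/m+O(\kappa^{-4})$.

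The matrices $G_1$ and $G_2$ are disjoint sets of at most $\delta m$ rows of one $2m\times m$ Gaussian matrix. Fact~\ref{fact:gauss} gives $\|G_1G_2^\top\|=O(\gamma m)$ and $\|G_1\|,\|G_2\|=O(\sqrt m)$.

It remains to bound $G_1(I-D_h)G_2^\top$, where $0\le1-\sech^2h_i\le\min\{1,h_i^2\}$. The columns with $h_i^2\le\kappa^{-2}$ contribute $O(\kappa^{-2}m)$. There are at most $4\kappa^{-2}m$ other columns. By Fact~\ref{fact:gauss} with $\alpha=4\kappa^{-2}$, they contribute $O(\kappa^{-2}m\log\kappa)$. So the left side of~\eqref{eq:cross} is $O(\kappa^{-2}\log\kappa)\le a/4$.

\emph{Step 3: correlations decay.} Fix a transcript $\cG$ that satisfies~\eqref{eq:cross} and has $\|\Gamma_j\|^2\le1-a$ for all $j$. Condition on $\cG$ and on $g\in\cK$. By~\eqref{eq:post}, the joint density of $g$ and the hidden signs is proportional to $\exp\sum_j(-\|g^j\|^2/2+\ip{g^j}{\Gamma_jx^j})$. Define
\begin{gather*}
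\Phi_j(g^j,g^{j+1})=\sum_{i=1}^m\log\cosh\big((\Gamma_j^+)^\top g^j+(\Gamma_{j+1}^-)^\top g^{j+1}\big)_i,\\
f(g^1)=\ip{\Gamma_1^-\one}{g^1},\qquad f'(g^\ell)=\ip{\Gamma_\ell^+\one}{g^\ell},\\
F(\alpha,\alpha')=\log\int_\cK\exp\Big(-\frac12\sum_{j\le\ell}\|g^j\|^2+\sum_{j<\ell}\Phi_j+\alpha f+\alpha'f'\Big)\,dg .
\end{gather*}
Summing over $v^1,\dots,v^{\ell-1}$ shows that the log-odds of $s$ are $F(1,1)-F(1,-1)$. The symmetry $g\mapsto-g$ gives $F(0,1)=F(0,-1)$. Hence
\begin{equation}\label{eq:odds}
F(1,1)-F(1,-1)=\int_0^1\!\int_{-1}^1\Cov_{\alpha,\alpha'}(f,f')\,d\alpha'\,d\alpha,
\end{equation}
where the covariance is taken under the density proportional to the integrand in $F(\alpha,\alpha')$.

Fix $\alpha$ and $\alpha'$. On $\cK$, the Hessian of the negative log-density is block tridiagonal. Its diagonal blocks are at least $I-\Gamma_j\Gamma_j^\top\succeq aI$. Its off-diagonal blocks have norm at most $a/4$ by~\eqref{eq:cross}. So the Hessian is at least $(a/2)I$. The same bound holds for the law of $(g^1,\dots,g^j)$ given $g^{j+1}$.

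Since $\cK$ is a product set, $g^1,\dots,g^\ell$ form a Markov chain. Define $f_1=f$ and $f_{j+1}(g^{j+1})=\E[f_j(g^j)\mid g^{j+1}]$. For a unit direction $e$ in the variable $g^{j+1}$,
\[
\partial_ef_{j+1}=\Cov\big(f_j(g^j),\,\partial_e\Phi_j(g^j,g^{j+1})\ \big|\ g^{j+1}\big).
\]
By~\eqref{eq:cross}, $\partial_e\Phi_j$ is $(a/4)$-Lipschitz in $g^j$. Fact~\ref{fact:BL} therefore gives $\Lip(f_{j+1})\le\Lip(f_j)/2$. Both $f$ and $f'$ are $\sqrt m$-Lipschitz, so
\[
|\Cov(f,f')|=|\Cov(f_\ell,f')|\le(2/a)\,2^{1-\ell}m=O(\kappa/m).
\]
By~\eqref{eq:odds}, the log-odds of $s$ are $o(1)$. The algorithm's guess is determined by $\cG$, and the events we conditioned on have probability $1-o(1)$. The lemma follows.
\end{proof}

\begin{proof}[Proof of the query bound in Theorem~\ref{thm:lower}, Part 1]
By Lemma~\ref{lem:gap}, the two values of $s$ separate $z^*/n^2$ by $\Omega(\omega/p^3)=\Omega(p\eps)$, which is much larger than $\eps$. The vectors $b$ and $d$ do not depend on $s$. By Lemma~\ref{lem:hide}, a successful algorithm makes more than
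\[
\delta^2m^2=\eps^{-4}/\log^{O(1)}(1/\eps)
\]
queries. This proves the bound for $n=pm=O(\eps^{-2}\log(1/\eps))$.

For larger $n$, repeat every index equally often to reach a size $n'\in[n/2,n]$. This preserves strict convexity, $K$ and the normalized value. Then multiply $b$ and $d$ by $n'/n$, and add $n-n'$ indices with zero rows, $b_i=0$ and $d_i=1$. This keeps $z^*$ unchanged, does not increase $K$, and shrinks the gap by a factor of at most four.
\end{proof}

\end{document}
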